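\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\qbin[2]{\left[\begin{matrix} #1 \\ #2 \end{matrix}\right]_{q}}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\Prob{\operatorname{Prob}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Reflection factorizations of Singer cycles without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis, Reiner and Stanton used the character theory of $GL_n(\FF_q)$ to count the reflection factorizations of a Singer cycle, of any length and with any prescribed determinants. Their formulas are proven here by linear algebra. The method tracks the probability that $d$ random vectors generate $\FF_q^n$ under a matrix. Up to a constant, multiplying the matrix by a suitable random rank-one perturbation of the identity has the same effect as adding one more vector. One argument covers all $q$, all determinants, and all regular elliptic elements.
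\end{abstract}

\maketitle

\section{Introduction and main results}

The starting point is a pair of classical counts in the symmetric group. Let $t(n,\ell)$ be the number of ways to write a given $n$-cycle as an ordered product of $\ell$ transpositions.

\begin{theorem*}[Hurwitz \cite{Hurwitz}, D\'enes \cite{Denes}]
The shortest factorizations number $t(n,n-1)=n^{n-2}$.
\end{theorem*}

\begin{theorem*}[Jackson \cite{Jackson}]
The factorizations of all lengths are counted by
\[
\sum_{\ell\ge0}t(n,\ell)x^\ell=n^{n-2}x^{n-1}\prod_{k=0}^{n-1}\left(1-xn\left(\tfrac{n-1}{2}-k\right)\right)^{-1}.
\]
\end{theorem*}

D\'enes counted the factorizations of all $n$-cycles at once, and then divided by the size of the conjugacy class. Lewis, Reiner and Stanton \cite{LRS} found $q$-analogues of both theorems, and asked whether these could be derived by such an overcount or by inclusion-exclusion \cite[Questions 1.4, 1.5]{LRS}. Our goal is a short proof along those lines.

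Throughout, $n\ge2$, $V:=\FF_q^n$ and $G:=GL_n(\FF_q)$. A {\it reflection} is an element of $G$ whose fixed space is a hyperplane. An element of $G$ is {\it regular elliptic} if its characteristic polynomial is irreducible. The main example is a {\it Singer cycle}, which is multiplication by a generator of $\FF_{q^n}^\times$ on $\FF_{q^n}\cong V$. Fix a regular elliptic element $c$, and let $t_q(n,\ell)$ count the $\ell$-tuples of reflections with product $c$. For Singer cycles, the next three statements are \cite[Theorems 1.1--1.3]{LRS}.

\begin{theorem}\label{thm:short}
The shortest factorizations of $c$ number $t_q(n,n)=(q^n-1)^{n-1}$.
\end{theorem}

\begin{theorem}\label{thm:all}
The factorizations of $c$ of all lengths are counted by
\begin{equation}\label{eq:ogf}
\sum_{\ell\ge0}t_q(n,\ell)x^\ell=\frac{(q^n-1)^{n-1}x^n}{(1+x[n]_q)\prod_{k=0}^{n-1}\left(1+x[n]_q(1+q^k-q^{k+1})\right)},
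\end{equation}
and the coefficients are
\begin{align}
t_q(n,\ell)
&=\frac{(-[n]_q)^\ell}{q^{\binom n2}(q;q)_n}\left((-1)^{n-1}(q;q)_{n-1}+\sum_{k=0}^{n-1}(-1)^{k+n}q^{\binom{k+1}2}\qbin{n-1}{k}(1+q^{n-k-1}-q^{n-k})^\ell\right)\label{eq:sum}\\
&=(1-q)^{-1}\frac{(-[n]_q)^\ell}{[n]!_q}\left[\Delta_q^{n-1}\left(\frac1x-\frac{(1+x(1-q))^\ell}{x}\right)\right]_{x=1}\label{eq:diff}\\
&=[n]_q^{\ell-1}\sum_{i=0}^{\ell-n}(-1)^i(q-1)^{\ell-i-1}\binom{\ell}{i}\qbin{\ell-i-1}{n-1}.\label{eq:binom}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:det}
Let $\alpha_1,\ldots,\alpha_\ell$ in $\FF_q^\times$ have product $\det(c)$, with exactly $m$ of them equal to $1$. The number of reflection factorizations $c=t_1\cdots t_\ell$ with $\det(t_i)=\alpha_i$ for all $i$ is
\begin{equation}\label{eq:det}
t_q(n,\ell,m)=[n]_q^{\ell-1}\sum_{i=0}^{\min(m,\ell-n)}(-1)^i\binom mi\qbin{\ell-i-1}{n-1}.
\end{equation}
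In particular, $t_q(n,n,m)=[n]_q^{n-1}$. If $m\le\ell-1$, which is automatic when $c$ is a Singer cycle and $q>2$, then also
\begin{equation}\label{eq:detdiff}
t_q(n,\ell,m)=\frac{[n]_q^\ell}{[n]!_q}\left[\Delta_q^{n-1}\left((x-1)^mx^{\ell-m-1}\right)\right]_{x=1}.
\end{equation}
\end{theorem}

\noindent
The notation is the standard one:
\[
[n]_q:=\frac{q^n-1}{q-1},\qquad [n]!_q:=\prod_{i=1}^n[i]_q,\qquad (q;q)_n:=\prod_{i=1}^n(1-q^i),\qquad \Delta_q(f)(x):=\frac{f(x)-f(qx)}{x-qx},
\]
and the $q$-binomial coefficient with entries $a,b$ is $[a]!_q/([b]!_q[a-b]!_q)$ for $0\le b\le a$, and zero otherwise.

The proof in \cite{LRS} applies Frobenius's formula to Green's irreducible characters of $G$ \cite{Green}. It needs their degrees and their values on Singer cycles, semisimple reflections and transvections, and it treats $q=2$ separately. The passage to regular elliptic elements was made by Huang, Lewis and Reiner \cite{HLR} for Theorem~\ref{thm:short}, and by Lewis and Morales \cite{LM} for Theorem~\ref{thm:all}. Those papers allow factors of any fixed space dimension, and they avoid some character sums by appealing to the regular representation, but they still rest on Green's theory. Lewis and Vinroot \cite{LV} extended the formulas to special linear and unitary groups using Deligne--Lusztig theory. We know of no earlier proof without characters, even for Theorem~\ref{thm:short}.

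The formulas collapse to a single product once the identity is allowed as a factor, with the right weight. For $v$ in $V$ and $\phi$ in $V^*$, write $v\phi$ for the operator $w\mapsto\phi(w)v$, so that $\det(1+v\phi)=1+\phi(v)$.

\begin{definition}
For $\alpha$ in $\FF_q^\times$, an {\it $\alpha$-step} is the random element $t=1+v\phi$ of $G$, where $v$ is uniform in $V\setminus\{0\}$ and $\phi$ is uniform among the $q^{n-1}$ functionals with $1+\phi(v)=\alpha$.
\end{definition}

\begin{theorem}\label{thm:prob}
Let $\ell\ge1$, and let $\alpha_1,\ldots,\alpha_\ell$ in $\FF_q^\times$ have product $\det(c)$. If $t_1,\ldots,t_\ell$ are independent and $t_i$ is an $\alpha_i$-step, then
\[
\Prob(t_1\cdots t_\ell=c)=\frac{q-1}{|G|}\prod_{i=1}^{n-1}(1-q^{i-\ell}).
\]
\end{theorem}

Section~\ref{sec:approach} reduces Theorem~\ref{thm:prob} to two statements about a single step. Section~\ref{sec:review} proves three elementary facts about $\FF_q[x]$, which are used in Section~\ref{sec:averages} to establish those two statements. Section~\ref{sec:proofs} removes the identity factors by inclusion-exclusion, giving Theorems~\ref{thm:short}--\ref{thm:det}. Remarks and questions are collected in Section~\ref{sec:remarks}. The only outside facts needed are basic linear algebra, unique factorization in $\FF_q[x]$, and, for rewriting the answer, the $q$-binomial theorem.

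\section{The generating vector approach to factorizations}\label{sec:approach}

The following probability was studied by Brent, Gao and Lauder \cite{BGL} in connection with Krylov space algorithms. We need only its definition.

\begin{definition}
For a finite $\FF_q[x]$-module $M$ and $d\ge1$, let $p_d(M)$ be the probability that $d$ independent uniform elements generate $M$. For an operator $g$ on $V$, let $V_g$ be the module $V$ with $x$ acting as $g$, and put $p_d(g):=p_d(V_g)$.
\end{definition}

For example, $p_d(1)$ is the probability that an $n\times d$ matrix has independent rows, so
\begin{equation}\label{eq:identity}
p_d(1)=\prod_{i=0}^{n-1}(1-q^{i-d}).
\end{equation}
The next two propositions trade the first factor of a product for one random vector, and each later factor for one more. In both, $g$ is a fixed element of $G$ and $t$ is an $\alpha$-step.

\begin{proposition}\label{prop:first}
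If $\alpha\det(g)=\det(c)$, then $tg$ is conjugate to $c$ with probability $\dfrac{q\,p_1(g)}{q^n-1}$.
\end{proposition}

\begin{proposition}\label{prop:step}
For every $\alpha$ in $\FF_q^\times$ and every $d\ge1$,
\[
\frac{\EE\,p_d(tg)}{1-q^{-d}}=\frac{p_{d+1}(g)}{1-q^{-d-1}}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:prob} from Propositions~\ref{prop:first} and \ref{prop:step}]
Let $h$ be the characteristic polynomial of $c$. The centralizer of $c$ is the automorphism group of the module $V_c\cong\FF_q[x]/(h)$, that is, the multiplicative group of a field with $q^n$ elements. Hence $c$ has $|G|/(q^n-1)$ conjugates, and each is equally likely to be the product $t_1\cdots t_\ell$. Proposition~\ref{prop:first} with $g=t_2\cdots t_\ell$ gives
\[
\Prob(t_1\cdots t_\ell=c)=\frac{q}{|G|}\,\EE\,p_1(t_2\cdots t_\ell).
\]
Applying Proposition~\ref{prop:step} to $t_2,\ldots,t_\ell$ in turn gives
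\[
\frac{\EE\,p_1(t_2\cdots t_\ell)}{1-q^{-1}}=\frac{\EE\,p_2(t_3\cdots t_\ell)}{1-q^{-2}}=\cdots=\frac{p_\ell(1)}{1-q^{-\ell}},
\]
and the last expression is $\prod_{i=1}^{n-1}(1-q^{i-\ell})$ by \eqref{eq:identity}.
\end{proof}

\section{Review of finite $\FF_q[x]$-modules}\label{sec:review}

\subsection{Adding one generator}

Write $S_v$ for the submodule generated by an element $v$.

\begin{lemma}\label{lem:sums}
For a finite $\FF_q[x]$-module $M$ and $d\ge1$,
\[
\sum_{v\in M}p_d(M/S_v)=|M|\,p_{d+1}(M)
\qquad\text{and}\qquad
\sum_{v\in M}|S_v|^{-d-1}p_d(M/S_v)=p_{d+1}(M).
\]
\end{lemma}

\begin{proof}
For the first identity, choose $d+1$ random elements of $M$ and condition on one of them.

For the second, recall that a matrix is similar to its transpose, so every finite module is isomorphic to its linear dual. The submodules of $M^*$ are the annihilators $S^\perp$ of the submodules $S$ of $M$, and
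\[
S^\perp\cong(M/S)^*\cong M/S,\qquad M^*/S^\perp\cong S^*\cong S.
\]
Choose $d+1$ random elements of $M^*$. The first $d$ generate exactly $S^\perp$ with probability $|S|^{-d}p_d(M/S)$. Given this, the last one completes a generating set with probability $p_1(S)$. Therefore
\[
p_{d+1}(M)=p_{d+1}(M^*)=\sum_S|S|^{-d}p_d(M/S)\,p_1(S).
\]
This is the second identity, since exactly $|S|\,p_1(S)$ elements $v$ have $S_v=S$.
\end{proof}

\subsection{Maps to a cyclic module}

For monic $h$, put $R_h:=\FF_q[x]/(h)$. When $h$ has degree $j\ge1$, let $\tau:R_h\to\FF_q$ extract the coefficient of $x^{j-1}$ in the basis $1,x,\ldots,x^{j-1}$.

\begin{lemma}\label{lem:maps}
For a finite module $M$, the assignment $\pi\mapsto\lambda:=\tau\circ\pi$ is a bijection from the module maps $\pi:M\to R_h$ to the functionals $\lambda$ vanishing on $hM$. An element $v$ of $M$ has $\pi(v)=1$ if and only if $\lambda(x^iv)=\delta_{i,j-1}$ for $0\le i<j$.
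\end{lemma}

\begin{proof}
The form $(a,b)\mapsto\tau(ab)$ on $R_h$ is nondegenerate, since a nonzero $b$ of degree $i<j$ has $\tau(x^{j-1-i}b)\ne0$. So given $\lambda$ and $w$ in $M$, there is a unique $\pi(w)$ in $R_h$ with $\tau(a\,\pi(w))=\lambda(aw)$ for all $a$. By uniqueness, $\pi$ is a module map, and is the only one with $\tau\circ\pi=\lambda$. Taking $w=v$ and $a=1,x,\ldots,x^{j-1}$ gives the last assertion.
\end{proof}

\subsection{The M\"obius function}

For monic $h$, let $\mu(h):=(-1)^r$ if $h$ is a product of $r$ distinct monic irreducibles, and $\mu(h):=0$ otherwise. As for integers, $\sum_{h\mid b}\mu(h)$ equals $1$ for $b=1$ and vanishes for every other monic $b$.

\begin{lemma}\label{lem:mobius}
For $j\ge1$ and $\beta$ in $\FF_q^\times$, the sum of $\mu(h)$ over monic $h$ of degree $j$ with $h(0)=\beta$ is $-1$.
\end{lemma}

\begin{proof}
Sum $\mu(h)$ over all pairs $(h,a)$ of monic polynomials whose product has degree $j$ and constant term $\beta$. Grouping by the product gives $0$. Now group by $i=\deg(h)$ instead. The case $i=0$ contributes $q^{j-1}$. For $0<i<j$, each $h$ with $h(0)\ne0$ has $q^{j-i-1}$ partners $a$, so the contribution is $-(q-1)q^{j-i-1}$ by induction on $j$. These contributions add up to $1$, and the remaining case $i=j$ is the sum in question.
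\end{proof}

\section{Some explicit averages}\label{sec:averages}

Fix $g$ in $G$ and a nonzero vector $v$. Let $S$ be the submodule of $V_g$ generated by $v$, and put $k:=\dim S$, so that $v,gv,\ldots,g^{k-1}v$ is a basis of $S$. For $f$ in $V^*$, put $g_f:=g+vf$. Since $(1+v\phi)g=g_f$ with $f=\phi g$, an $\alpha$-step $t$ conditioned on $v$ has $tg=g_f$, where $f$ is uniform in the set
\[
F_\alpha:=\{f\in V^*:1+f(g^{-1}v)=\alpha\}
\]
of size $q^{n-1}$. By induction on $i$,
\begin{equation}\label{eq:triangular}
g_f^{\,i}v-g^iv\in\operatorname{span}(v,gv,\ldots,g^{i-1}v).
\end{equation}
Hence $v$ also generates $S$ in $V_{g_f}$, and the quotient module $V_{g_f}/S=V_g/S$ does not depend on $f$.

\subsection{Prescribing a cyclic quotient}

For $j\ge1$, put
\[
\Lambda_j:=\{\lambda\in V^*:\lambda(g^iv)=\delta_{i,j-1}\text{ for }0\le i<j\}.
\]
This set has $q^{n-j}$ elements if $j\le k$. It is empty if $j>k$, because $g^{j-1}v$ then lies in the span of the earlier vectors $g^iv$.

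The case $j=k=n$ of the next lemma is Ackermann's formula for pole placement in linear control theory \cite{Ackermann}. Related uses of companion matrices and cyclic vectors appear in work of Lewis \cite{Lewis} on generating $G$, and of Kishore and Mallick \cite{KM} on sums of conjugacy classes.

\begin{lemma}\label{lem:placement}
Let $h$ be monic of degree $j\ge1$. Consider the pairs $(f,\pi)$ in which $f$ lies in $V^*$ and $\pi:V_{g_f}\to R_h$ is a module map with $\pi(v)=1$. Then $(f,\pi)\mapsto\lambda:=\tau\circ\pi$ is a bijection from these pairs to $\Lambda_j$, under which
\[
f=-\lambda\,h(g)\qquad\text{and}\qquad 1+f(g^{-1}v)=-h(0)\,\lambda(g^{-1}v).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:maps}, the maps $\pi$ for a given $f$ correspond to the functionals $\lambda$ with $\lambda\,h(g_f)=0$ and $\lambda(g_f^{\,i}v)=\delta_{i,j-1}$ for $0\le i<j$. By \eqref{eq:triangular}, the second condition says that $\lambda$ lies in $\Lambda_j$, whatever $f$ is. For such $\lambda$, the relation $\lambda g^ig_f=\lambda g^{i+1}+\lambda(g^iv)f$ gives
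\[
\lambda g_f^{\,i}=\lambda g^i\quad\text{for }i<j,\qquad \lambda g_f^{\,j}=\lambda g^j+f.
\]
Thus $\lambda\,h(g_f)=\lambda\,h(g)+f$, and the first condition holds for exactly one $f$, namely $-\lambda\,h(g)$. Finally, only the constant and leading terms of $h$ contribute to $\lambda(h(g)g^{-1}v)$, which therefore equals $h(0)\lambda(g^{-1}v)+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Let $h$ be the characteristic polynomial of $c$, so that $R_h$ is a field. If $g_f$ is conjugate to $c$, then $V_{g_f}$ is a line over $R_h$, and exactly one module map $\pi:V_{g_f}\to R_h$ has $\pi(v)=1$. Conversely, any such $\pi$ is onto, hence an isomorphism, making $g_f$ conjugate to $c$.

By Lemma~\ref{lem:placement}, the number of $f$ with $g_f$ conjugate to $c$ is therefore $|\Lambda_n|$. This is $1$ if $v$ generates $V_g$, and $0$ otherwise. Such an $f$ lies in $F_\alpha$, since $1+f(g^{-1}v)=\det(g_f)/\det(g)=\alpha$. As $q^np_1(g)$ of the $q^n-1$ choices of $v$ generate $V_g$, the probability is $q^{1-n}\cdot q^np_1(g)/(q^n-1)$.
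\end{proof}

\subsection{The average for a fixed vector}

We compute this average by M\"obius inversion, as in P.~Hall's count of generating tuples in a finite group \cite{Hall}.

\begin{lemma}\label{lem:average}
For $\alpha$ in $\FF_q^\times$ and $d\ge1$,
\[
\frac1{q^{n-1}}\sum_{f\in F_\alpha}p_d(g_f)=\frac{1-q^{-d}}{1-q^{-d-1}}\left(1-|S|^{-d-1}\right)p_d(V_g/S).
\]
\end{lemma}

\begin{proof}
First fix $f$. Let $(h,\pi)$ range over the monic polynomials $h$ and the module maps $\pi:V_{g_f}\to R_h$ with $\pi(v)=1$. This includes one term with $h=1$ and $R_h=0$. Write $\one[\,\cdot\,]$ for the indicator of a condition. Every submodule $W$ of $V_{g_f}$ satisfies
\begin{equation}\label{eq:sieve}
\one[W=V]=\one[W+S=V]\sum_{(h,\pi)}\mu(h)\,\one[\pi(W)=0].
\end{equation}
Indeed, both sides vanish unless $W+S=V$. In that case $v$ generates $V_{g_f}/W$, so $V_{g_f}/W\cong R_b$ for some monic $b$, with $v$ sent to $1$. The maps $\pi$ killing $W$ are then the projections $R_b\to R_h$, one for each $h$ dividing $b$. So the sum is $\sum_{h\mid b}\mu(h)=\one[b=1]$.

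Now let $W$ be generated by $d$ random vectors. Each $\pi$ has $\pi(S)=R_h$, so the map $V\to(V/S)\oplus R_h$ is onto, and the images of a random vector in $V/S$ and in $R_h$ are independent and uniform. Taking expectations in \eqref{eq:sieve} therefore gives
\[
p_d(g_f)=p_d(V_g/S)\sum_{(h,\pi)}\mu(h)\,q^{-d\deg(h)}.
\]

Next sum over $f$ in $F_\alpha$. The terms with $h=1$ contribute $q^{n-1}$ to the sum on the right. By Lemma~\ref{lem:placement}, the triples $(f,h,\pi)$ with $\deg(h)=j\ge1$ correspond to the pairs $(\lambda,h)$ with $\lambda$ in $\Lambda_j$ and
\[
-h(0)\,\lambda(g^{-1}v)=\alpha.
\]
If $\lambda(g^{-1}v)=0$, no $h$ qualifies. Otherwise the equation prescribes a nonzero value for $h(0)$, and the sum of $\mu(h)$ is $-1$ by Lemma~\ref{lem:mobius}. Hence
\[
\sum_{f\in F_\alpha}p_d(g_f)=p_d(V_g/S)\Bigl(q^{n-1}-\sum_{j=1}^k\nu_jq^{-dj}\Bigr),
\qquad \nu_j:=\#\{\lambda\in\Lambda_j:\lambda(g^{-1}v)\ne0\}.
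\]

The vectors $g^{-1}v,v,\ldots,g^{k-2}v$ form a basis of $S$, so $\nu_j=(q-1)q^{n-j-1}$ for $j<k$. A functional in $\Lambda_k$ is nonzero on $S$ and kills all of these basis vectors after the first, so it cannot kill $g^{-1}v$. Thus $\nu_k=|\Lambda_k|=q^{n-k}$. With $y:=q^{-d-1}$, the factor in parentheses, divided by $q^{n-1}$, is
\[
1-(q-1)(y+y^2+\cdots+y^{k-1})-qy^k=\frac{(1-qy)(1-y^k)}{1-y}.
\]
Since $qy=q^{-d}$ and $y^k=|S|^{-d-1}$, the lemma follows.
\end{proof}

\subsection{The average over all vectors}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Average Lemma~\ref{lem:average} over the $q^n-1$ nonzero vectors $v$:
\[
\EE\,p_d(tg)=\frac{1-q^{-d}}{1-q^{-d-1}}\cdot\frac1{q^n-1}\sum_{v\in V}\left(1-|S_v|^{-d-1}\right)p_d(V_g/S_v),
\]
where the added term $v=0$ vanishes. By Lemma~\ref{lem:sums}, the sum equals $q^np_{d+1}(g)-p_{d+1}(g)$.
\end{proof}

\noindent
This completes the proof of Theorem~\ref{thm:prob}.

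\section{Proofs of Theorems~\ref{thm:short}, \ref{thm:all} and \ref{thm:det}}\label{sec:proofs}

\subsection{From probabilities to counts}

Let $z_\alpha$ in $\ZZ G$ be the sum of the reflections of determinant $\alpha$, and put $Z_\alpha:=z_\alpha+\delta_{\alpha,1}[n]_q$. An $\alpha$-step comes from one of $(q^n-1)q^{n-1}$ equally likely pairs $(v,\phi)$. Each reflection of determinant $\alpha$ arises from $q-1$ pairs, and when $\alpha=1$ the identity arises from $q^n-1$ pairs. So the law of an $\alpha$-step is $Z_\alpha/([n]_qq^{n-1})$.

Since $|G|=\prod_{i=0}^{n-1}(q^n-q^i)$, Theorem~\ref{thm:prob} says that for $r\ge1$ and $\alpha_1\cdots\alpha_r=\det(c)$, the coefficient of $c$ in $Z_{\alpha_1}\cdots Z_{\alpha_r}$ is
\begin{equation}\label{eq:N}
N_r:=\frac{(q-1)[n]_q^r}{|G|}\prod_{i=1}^{n-1}(q^r-q^i)
=[n]_q^{r-1}\qbin{r-1}{n-1}
=\frac{[n]_q^r}{[n]!_q}\left[\Delta_q^{n-1}x^{r-1}\right]_{x=1}.
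\end{equation}
The last equality uses $\Delta_qx^a=[a]_qx^{a-1}$. Since $c\ne1$, the coefficient of $c$ in the empty product is $N_0:=0$. Thus $N_r=0$ for all $r<n$.

\subsection{Proof of Theorem~\ref{thm:det}}

We want the coefficient of $c$ in $z_{\alpha_1}\cdots z_{\alpha_\ell}$. Replace each of the $m$ factors $z_1$ by $Z_1-[n]_q$ and expand. Deleting a factor $Z_1$ does not change the product of the determinants, so
\[
t_q(n,\ell,m)=\sum_{i=0}^m\binom mi(-[n]_q)^iN_{\ell-i}.
\]
The second expression in \eqref{eq:N} turns this into \eqref{eq:det}. When $m\le\ell-1$, every index $\ell-i$ is positive, and the third expression turns it into \eqref{eq:detdiff}.

If $c$ is multiplication by a generator $\gamma$ of $\FF_{q^n}^\times$, then $\det(c)=\gamma^{1+q+\cdots+q^{n-1}}$ has order $q-1$. For $q>2$ this forces some $\alpha_i\ne1$, so $m\le\ell-1$. \qed

\subsection{Proof of Theorems~\ref{thm:short} and \ref{thm:all}}

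The sum of all reflections is $\sum_\alpha Z_\alpha-[n]_q$. For $r\ge1$, there are $(q-1)^{r-1}$ sequences of $r$ determinants with product $\det(c)$, and other sequences cannot produce $c$. Hence
\begin{equation}\label{eq:master}
t_q(n,\ell)=\sum_{r=1}^\ell\binom\ell r(-[n]_q)^{\ell-r}(q-1)^{r-1}N_r.
\end{equation}
At $\ell=n$ only the term $r=n$ survives, giving Theorem~\ref{thm:short}.

The three explicit formulas come from the three expressions in \eqref{eq:N}. The second gives \eqref{eq:binom}, with $i=\ell-r$. The third gives \eqref{eq:diff}, because
\[
\sum_{r=1}^\ell\binom\ell r(-1)^{\ell-r}(q-1)^{r-1}x^{r-1}=\frac{(-1)^\ell}{1-q}\cdot\frac{1-(1+x(1-q))^\ell}{x}.
\]
Expanding the first by the $q$-binomial theorem gives
\[
(q-1)^{r-1}N_r=\frac1{|G|}\sum_{k=0}^{n-1}(-1)^kq^{\binom{k+1}2}\qbin{n-1}{k}\left((q^n-1)q^{n-1-k}\right)^r.
\]
At $r=0$ the right side equals $(q;q)_{n-1}/|G|$. Adding and subtracting this term in \eqref{eq:master} yields
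\[
|G|\,t_q(n,\ell)=-(-[n]_q)^\ell(q;q)_{n-1}+\sum_{k=0}^{n-1}(-1)^kq^{\binom{k+1}2}\qbin{n-1}{k}\left((q^n-1)q^{n-1-k}-[n]_q\right)^\ell,
\]
which is \eqref{eq:sum}, as $|G|=(-1)^nq^{\binom n2}(q;q)_n$.

Lastly, the series form of the $q$-binomial theorem gives
\[
A(x):=\sum_{r\ge n}(q^n-1)^{r-1}\qbin{r-1}{n-1}x^r=\frac{(q^n-1)^{n-1}x^n}{\prod_{k=0}^{n-1}\left(1-(q^n-1)q^kx\right)}.
\]
By \eqref{eq:master}, the generating function of $t_q(n,\ell)$ is $\frac1{1+x[n]_q}A\bigl(\frac{x}{1+x[n]_q}\bigr)$, and this is \eqref{eq:ogf}. \qed

\section{Further remarks and questions}\label{sec:remarks}

\subsection{Groups between $SL_n$ and $GL_n$}

Let $X$ be a subgroup of $\FF_q^\times$ containing $\det(c)$, and allow only reflections with determinant in $X$. The derivation of \eqref{eq:master} is unchanged, except that $(q-1)^{r-1}$ becomes $|X|^{r-1}$. This recovers the formulas of Lewis and Vinroot \cite{LV} for the linear groups, including $SL_n(\FF_q)$.

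\begin{question}
Is there an analogue of Proposition~\ref{prop:step} that gives their formulas for the unitary groups?
\end{question}

\subsection{Relation to the hook characters}

The following comparison is not needed above. Sorting $d$-tuples by the submodule they generate gives $\sum_W|W|^dp_d(W)=q^{nd}$, summed over the submodules $W$ of $V_g$. The left side is a parabolic induction product, and unipotent characters multiply under this product as Schur functions do \cite{Green}. Solving with Pieri's rule gives
\[
\frac{p_d(g)}{1-q^{-d}}=\sum_{k=0}^{n-1}(-1)^kq^{-dk}\chi^{(n-k,1^k)}(g).
\]
So Proposition~\ref{prop:step} says that an $\alpha$-step scales the $k$th hook character by $q^{-k}$, in agreement with the values computed in \cite[\S4]{LRS}.

\subsection{Bijections}

The proof given here is an overcount followed by inclusion-exclusion. It is not a bijection, since Lemma~\ref{lem:average} involves cancellation. Thus the bijective half of \cite[Question 1.5]{LRS} is not settled by it.

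\begin{question}
Can Proposition~\ref{prop:step} be proven bijectively?
\end{question}

\end{document}
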